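\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Gordian distance and $C_k$-equivalence via closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, Ohyama, Taniyama, and Yamada showed that one crossing change suffices to make a knot $C_k$-trivial, however large $k$ may be. Bosman, Davis, Martin, and Vance recently used clasper calculus to prove a version for links. In particular, $n^2$ crossing changes suffice for an $n$-component link whose linking numbers vanish. We give a short proof of their theorem using closed braids. The clasper manipulations are replaced by one commutator identity and an elementary lemma about two markers moving around the cycles of a permutation. The same proof allows an arbitrary link in place of the unlink as the target.
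\end{abstract}

\maketitle

\section{Introduction}

How many crossing changes are needed to undo a link $L=L_1\cup\dots\cup L_n$ in $S^3$? Each one alters at most one linking number, and does so by $\pm1$, so at least
\[
\Lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|
\]
are required. If one only wants to reach a homotopy trivial link, this estimate is nearly exact. Davis, Orson, and Park \cite{DOP} bounded its error in terms of $n$ alone, and Bosman, Davis, Martin, Otto, and Vance \cite{BDMOV} obtained a quadratic bound.

One can ask the same question for the $C_k$-equivalence relations of Habiro \cite{Hab}, which become finer as $k$ grows and which preserve finite type invariants of degree less than $k$. A link is \emph{$C_k$-trivial} if it is $C_k$-equivalent to the unlink. Following \cite{BDMV}, write $u_k(L)$ for the least number of crossing changes that make $L$ $C_k$-trivial. By work of Ohyama \cite{Oh} and of Ohyama, Taniyama, and Yamada \cite{OTY}, every knot has $u_k\le1$. For links, Bosman, Davis, Martin, and Vance proved the next three theorems \cite[Theorems 1.2--1.4]{BDMV}. In each, $L$ has $n$ components and $k\in\N$ is arbitrary.

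\begin{theorem}\label{thm:zero}
If all linking numbers of $L$ vanish, then $L$ can be made $C_k$-trivial using at most one self-crossing change per component and at most two crossing changes per pair of distinct components. In particular, $u_k(L)\le n^2$.
\end{theorem}

\begin{theorem}\label{thm:one}
If all linking numbers of $L$ are $\pm1$, then $L$ can be made $C_k$-trivial using at most one self-crossing change per component and exactly one crossing change per pair of distinct components. In particular, $u_k(L)\le\binom{n+1}{2}$. If $k\ge2$, then also $u_k(L)\ge\binom n2$.
\end{theorem}

\begin{theorem}\label{thm:any}
Put $\Lambda'(L)=\sum_{i<j}\bigl||\lk(L_i,L_j)|-1\bigr|$. Then $u_k(L)\le\binom{n+1}{2}+\Lambda'(L)$. If $k\ge2$, then also $u_k(L)\ge\Lambda(L)$.
\end{theorem}

The condition $k\ge2$ in the lower bounds is not written in \cite{BDMV}, but it is needed, since every link is $C_1$-trivial.

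Our purpose is to give a simpler proof of these results. The unlink plays no special role in the argument, so we deduce all three from the following statement.

\begin{theorem}\label{thm:main}
Let $L$ and $J$ be $n$-component links with $|\lk(L_i,L_j)-\lk(J_i,J_j)|=1$ for all $i\ne j$, and let $k\in\N$. Then $L$ can be turned into a link $C_k$-equivalent to $J$ by one self-crossing change per component and one crossing change per pair of distinct components.
\end{theorem}

\subsection{Comparison with the work of Bosman, Davis, Martin, and Vance}

From \cite{BDMV} we keep the reduction to linking numbers $\pm1$ and the overall plan, which for knots goes back to \cite{OTY}: reserve one crossing change for each $i\le j$, and let these absorb the remaining error one degree at a time. In \cite{BDMV} the induction starts from the Murakami--Nakanishi classification of links up to $\Delta$-moves \cite{MN}. Its inductive step slides the leaves of a tree clasper, passes its edges through the link and through other claspers, and corrects its twisting, each time at the cost of new trees. Two of Habiro's moves then merge the tree with a crossing change.

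Here a crossing change is a pure braid $x$, the error is a product of commutators, and the merging is the identity
\[
[v,x]\,x=vxv^{-1}.
\]
This use of the identity is classical. It is how one shows that in a nilpotent group generated by $x_1,\dots,x_r$, each element of the derived subgroup has the form $[v_1,x_1]\cdots[v_r,x_r]$; see \cite[Chapter 1]{Seg}. A similar computation is used for link homotopy in \cite{BDMOV}. On its own, that argument would cost a crossing change for every pair of \emph{strands}. The new ingredient is Lemma~\ref{lem:align}, which uses Markov moves to pass from pairs of strands to pairs of \emph{components}. The same lemma handles the base case, so \cite{MN} is not needed. The idea of sliding a subbraid around a closed braid, while working modulo the lower central series, is due to Stanford \cite[Section 1]{St}.

No clasper is manipulated below. The construction takes place entirely in braid groups, and one standard theorem of Habiro translates its outcome into the language of $C_k$-equivalence.

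\subsection{Outline of the paper}

Section~\ref{sec:braids} collects the facts we quote and ends with the alignment lemma. Section~\ref{sec:proof} proves Theorems~\ref{thm:zero}--\ref{thm:main}.

\section{Braids, clasps, and Markov moves}\label{sec:braids}

Links are ordered and oriented. Let $B_m$ be the braid group on $m$ strands, with standard generators $\sigma_1,\dots,\sigma_{m-1}$ and pure braid subgroup $P_m$. We regard $B_m$ as a subgroup of $B_{m+1}$. For a \emph{position} $a\in\{1,\dots,m\}$, the strand of $\beta$ that starts at $a$ ends at a position denoted $a\cdot\beta$; this is a right action. The cycles of this permutation, which we call the cycles of $\beta$, correspond to the components of the closure $\widehat\beta$.

We write $x^g=g^{-1}xg$ and $[v,x]=vxv^{-1}x^{-1}$. Put $\Gamma_1=P_m$ and $\Gamma_{k+1}=[\Gamma_k,P_m]$, and write $u\equiv_k v$ when $uv^{-1}\in\Gamma_k$. Each $\Gamma_k$ is normal in $B_m$, and its elements remain in $\Gamma_k$ when strands are added.

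A \emph{clasp} is a pure braid $(\sigma_1^{2\varepsilon})^g$ with $g\in B_m$ and $\varepsilon=\pm1$. Its \emph{sign} is $\varepsilon$ and its \emph{feet} are $1\cdot g$ and $2\cdot g$. The strands at the feet have linking number $\varepsilon$, and every other pair of strands has linking number zero. If a clasp $x$ has feet $a,b$, then $x^h$ has feet $a\cdot h,\,b\cdot h$. We use two textbook facts; see \cite[Section 1.3]{KT} and \cite[Chapter 5]{MKS}.

\begin{itemize}
\item[(A)] Clasps generate $P_m$, and the class of a pure braid in $P_m/\Gamma_2$ is determined by the linking numbers of its strands. So if clasps $x$ and $y$ have the same feet, then $y\equiv_2x$ when their signs agree and $y\equiv_2x^{-1}$ otherwise.
\item[(B)] The subgroup $\Gamma_k/\Gamma_{k+1}$ is central in $P_m/\Gamma_{k+1}$. For $k\ge2$, the commutator induces a bilinear map $\Gamma_{k-1}/\Gamma_k\times P_m/\Gamma_2\to\Gamma_k/\Gamma_{k+1}$ whose image generates. So every element of $\Gamma_k$ is congruent modulo $\Gamma_{k+1}$ to a product of commutators $[w,y]$ with $w\in\Gamma_{k-1}$ and $y$ a clasp.
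\end{itemize}

The relation of $C_k$-equivalence is generated by isotopy and surgery on simple tree claspers of degree $k$. For the upper bounds we need only the following property of it.

\begin{theorem*}[Habiro {\cite[Section 5]{Hab}}]
Every $z\in\Gamma_k$ is $C_k$-equivalent, as a string link, to the trivial braid. Hence $\widehat{z\beta}$ and $\widehat\beta$ are $C_k$-equivalent for every $\beta\in B_m$.
\end{theorem*}

Now fix $n$-component links $L$ and $J$. A \emph{presentation} is a pair $(u,\lambda)\in P_m\times B_m$, together with a labeling of the cycles of $\lambda$ by $1,\dots,n$, such that
\[
\widehat\lambda=L\qquad\text{and}\qquad\widehat{u\lambda}=J
\]
as ordered links. This makes sense because $\lambda$ and $u\lambda$ have the same cycles. Each position takes the label of its cycle. The \emph{type} of a pair of distinct positions is the unordered pair $\{i,j\}$ of their labels, where $i=j$ is allowed. The type of a clasp is that of its feet. Since $\sigma_1^{\pm2}$ and $\sigma_1\sigma_1^{-1}$ differ at one crossing, we have:

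\begin{itemize}
\item[(C)] For $x\in P_m$ and a clasp $y$ of type $\{i,j\}$, the closures of $x\lambda$ and $yx\lambda$ differ by one crossing change between components $i$ and $j$. If $i\neq j$, it adds the sign of $y$ to their linking number.
\end{itemize}

The two Markov moves give two ways to modify a presentation.

\smallskip\noindent\emph{Stabilization.}
Given a position $r$, choose $h\in B_m$ with $m\cdot h=r$, and put $\tau=\sigma_m^{\,h}\in B_{m+1}$. For all $\alpha,\beta\in B_m$, the braids $\alpha\tau^{\pm1}\beta$ and $\alpha\beta$ have the same closure, since a Markov move removes the single letter $\sigma_m^{\pm1}$. As $\tau$ transposes $r$ and $m+1$, the cycles of $\tau^{\pm1}\beta$ are those of $\beta$ with the new point $m+1$ inserted just after $r$. In particular, if $(u,\lambda)$ is a presentation, then so is $(u,\tau\lambda)$, and the old positions keep their labels.

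\smallskip\noindent\emph{Rotation.}
Suppose that $(cu,\lambda)$ is a presentation with $c,u\in P_m$, and put $\beta=u\lambda$. Then $c^\beta\beta=(c\beta)^\beta$, and conjugation by $\beta$ moves each position within its own cycle. So $(c^\beta u,\lambda)$ is a presentation with the same labels. Geometrically, $c$ has been carried once around the closed braid.

\begin{lemma}[Alignment]\label{lem:align}
Let $(cu,\lambda)$ be a presentation with $c,u\in P_m$, and let $\{a',b'\}$ and $\{a,b\}$ be pairs of distinct positions of the same type. Then for some $m'\ge m$ there are $g,\lambda'\in B_{m'}$ such that $g$ carries $\{a',b'\}$ to $\{a,b\}$ and $(c^gu,\lambda')$ is a presentation in which the positions $1,\dots,m$ keep their labels.
\end{lemma}

\begin{proof}
Name the positions so that $a'$ is on the cycle of $a$ and $b'$ is on the cycle of $b$. We apply stabilizations and rotations of the first factor. At every stage the presentation has the form $(c^gu,\lambda')$, starting with $g=1$. Place markers at $p=a'\cdot g$ and $q=b'\cdot g$. A rotation replaces $g$ by $gu\lambda'$, so it advances both markers one step along the cycles of $\lambda'$. A stabilization inserts a point into a cycle wherever we like, and moves neither marker. We must bring $(p,q)$ to $(a,b)$. Let $d(r,s)$ denote the least number of forward steps from $r$ to $s$.

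Suppose that $a$ and $b$ lie on different cycles $C$ and $D$. Rotate until $p=a$. Insert points into $C$ until $|C|\equiv d(q,b)\pmod{|D|}$. After $|C|$ more rotations, $p$ is back at $a$ and $q$ is at $b$.

Suppose instead that $a$ and $b$ lie on the same cycle. Rotate until $q=a$, and note that $p\ne a\ne b$. Inserting a point just before $a$ raises $d(p,q)$ by one and does not change $d(a,b)$. Inserting a point just after $a$ raises $d(a,b)$ by one and does not change $d(p,q)$. We can therefore arrange that $d(p,q)=d(a,b)$. Now rotate until $p=a$; then $q=b$.
\end{proof}

\section{Cancelling clasps and absorbing commutators}\label{sec:proof}

We first explain why Theorem~\ref{thm:main} implies the others. Taking $J$ to be the unlink gives the crossing changes of Theorem~\ref{thm:one}. For a general link, first make $\bigl||\lk(L_i,L_j)|-1\bigr|$ crossing changes between $L_i$ and $L_j$ to bring their linking number to $\pm1$, and then apply Theorem~\ref{thm:one}. This gives the upper bound of Theorem~\ref{thm:any}. When the linking numbers vanish, it uses two crossing changes per pair of components, for a total of $n+2\binom n2=n^2$, which gives Theorem~\ref{thm:zero}. The lower bounds hold because $C_k$-equivalence preserves linking numbers for $k\ge2$ \cite[Theorem 7.2]{Hab}.

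\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a product of clasps \emph{complete} if it has exactly one factor of each type $\{i,j\}$, $1\le i\le j\le n$. We prove the following by induction on $k\ge2$.
\begin{equation}\tag{$*_k$}
\text{There are a presentation $(u,\lambda)$ and a complete product $x$ with $u\equiv_kx$.}
\end{equation}
This suffices. By (C), the link $\widehat{x\lambda}$ is obtained from $L$ by the required crossing changes. By Habiro's theorem with $z=ux^{-1}$, it is $C_k$-equivalent to $\widehat{u\lambda}=J$. The case $k=1$ follows from $(*_2)$, because $\Gamma_2\subset\Gamma_1$.

\medskip\noindent\emph{A first presentation.}
By Alexander's theorem, $L=\widehat\lambda$ and $J=\widehat\mu$ for some braids $\lambda$ and $\mu$. Stabilize them until their $i$th cycles have equal length for each $i$. Then conjugate $\mu$ so that the two braids have the same labeled cycles. With $u=\mu\lambda^{-1}$, the pair $(u,\lambda)$ is a presentation.

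Write $u$ as a product of clasps, and let $e_{ij}$ be the sum of the signs of the factors of type $\{i,j\}$. For $i\neq j$, the hypothesis and (C) give $e_{ij}=\pm1$. To adjust $e_{ii}$, take the stabilizing braid $\tau$ for a position labeled $i$, and let $\varepsilon=\pm1$. Then $(u\tau^{2\varepsilon},\tau^{-\varepsilon}\lambda)$ is a presentation, since $\tau^{-\varepsilon}\lambda$ and $u\tau^{\varepsilon}\lambda$ have closures $L$ and $J$. The new factor $\tau^{2\varepsilon}$ is a clasp of type $\{i,i\}$ and sign $\varepsilon$. Repeating this, we may assume that $e_{ij}=\pm1$ for all $i\le j$.

\medskip\noindent\emph{The case $k=2$.}
We now have a presentation with $u\equiv_2y_1\cdots y_r$, where the $y_t$ are clasps and the signs of those of each type sum to $\pm1$. If this product is not complete, then some type occurs with both signs. As $P_m/\Gamma_2$ is abelian, we may assume that $y_1$ and $y_2$ have the same type and opposite signs. Apply Lemma~\ref{lem:align} to the factorization $u=y_1(y_1^{-1}u)$, carrying the feet of $y_1$ to those of $y_2$. By (A), the pure braid of the new presentation is
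\[
y_1^g\,(y_1^{-1}u)\ \equiv_2\ y_1^g\,y_2\,y_3\cdots y_r\ \equiv_2\ y_3\cdots y_r .
\]
There are two fewer factors, and the sums of signs are unchanged. Repeating, we reach a complete product, which proves $(*_2)$.

\medskip\noindent\emph{The inductive step.}
Assume $(*_k)$ for some $k\ge2$. By (B),
\[
u\equiv_{k+1}c_1c_2\cdots c_s\,x,
\]
where $x$ is complete and each $c_t$ is the commutator of an element of $\Gamma_{k-1}$ with a clasp. If $s=0$, this is $(*_{k+1})$. So it is enough to show how to lower $s$ by one.

Write $c_1=[w,y]$, and let $x_0$ be the factor of $x$ that has the same type as the clasp $y$. Apply Lemma~\ref{lem:align} to the factorization $u=c_1(c_1^{-1}u)$, carrying the feet of $y$ to those of $x_0$. The pure braid of the new presentation is
\[
u'=c_1^g\,(c_1^{-1}u)\ \equiv_{k+1}\ c_1^g\,c_2\cdots c_s\,x.
\]
By (A), $y^g\equiv_2x_0^\varepsilon$ for some $\varepsilon=\pm1$. Put $v=(w^g)^\varepsilon\in\Gamma_{k-1}$. The bilinearity in (B) gives
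\[
c_1^g=[w^g,y^g]\ \equiv_{k+1}\ [v,x_0].
\]
This commutator is central modulo $\Gamma_{k+1}$, so we may move it immediately to the left of $x_0$, where
\[
[v,x_0]\,x_0=vx_0v^{-1}.
\]
Since $v$ is pure, $vx_0v^{-1}$ is a clasp with the same feet as $x_0$. Substituting it for $x_0$ turns $x$ into another complete product $x'$, and $u'\equiv_{k+1}c_2\cdots c_s\,x'$. The commutators $c_2,\dots,c_s$ have not been altered, so $s$ has dropped by one. This completes the induction.
\end{proof}

\end{document}
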